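\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title{Holographic Flavor Transport in Schr\"odinger Spacetime\\ at All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the conductivity of massive flavor fields at finite baryon density in the Schr\"odinger-invariant deformation of $\N=4$ supersymmetric Yang-Mills theory, using probe D7-branes in a null Melvin twisted geometry. In the sector relevant for transport, the twist only shifts the gradient of one angle by the worldvolume field strength. Charged massive branes must therefore wind in this angle. The constant-angle embeddings of earlier work do not solve the equations of motion, and the ultraviolet conductivity $(\omega\log\omega)^{-1}$ derived from them is absent. On the correct embeddings we compute the nonlinear DC conductivity, including its Hall component, and the boundary AC conductivity. At zero temperature the AC conductivity falls as $\omega^{-1/2}$ for every mass, with a coefficient that we find exactly. For heavy flavors we obtain it in closed form, with an error bound that is uniform in frequency. The formula covers the whole crossover from relativistic to non-relativistic scaling, and becomes exact in the $z=2$ scaling limit.
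\end{abstract}

\section{Introduction}

Gauge-gravity duality makes it possible to compute transport at strongly-coupled critical points, including some at which time and space scale differently, $t\to\lambda^z t$ and $\vec x\to\lambda\vec x$. Geometries with Schr\"odinger symmetry, for which $z=2$, were proposed in refs.~\cite{Son,BM}. They were embedded in string theory in refs.~\cite{HRR,MMT,ABM} by a Null Melvin Twist (NMT) of $AdS_5\times S^5$. The dual theory is an irrelevant deformation of $\N=4$ supersymmetric $SU(N_c)$ Yang-Mills (SYM) theory. The light-cone coordinate $x^+$ plays the role of time, and momentum along $x^-$ is a particle number, with chemical potential $\mu<0$.

Ammon, Hoyos, O'Bannon and Wu \cite{AHOW} added charge carriers to this theory, in the form of $N_f\ll N_c$ hypermultiplets of mass $m$ at baryon density $J^+$. These are dual to probe D7-branes \cite{KK}. They computed the nonlinear DC conductivity and estimated the AC conductivity of heavy flavors at low temperature, finding
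\beq
\label{eq:old}
\sigma\propto\omega^{-1}\quad(\omega\ll|\mu|),\qquad\qquad
\sigma\propto\left(\omega\log\omega r_0^2\right)^{-1}\quad(\omega\gg|\mu|).
\eeq
These are the scalings of probe branes in Lifshitz spacetimes with $z=1$ and $z=2$ \cite{HPST}. The estimate used approximate embeddings, and it evaluated the response at a reference radius $r_0$ rather than at the boundary.

Most subsequent work replaced the twisted geometry by AdS in light-cone coordinates. The two give the same DC conductivity when the embedding scalar plays no role \cite{KY}. In the light-cone model the Hall conductivity was computed in ref.~\cite{KKP}. The AC conductivity was computed in ref.~\cite{KP}, without an embedding scalar, and has an $\omega^{-1/3}$ tail at finite temperature. The same exponent is known from holographic photon emission \cite{CKMSY,MP,MSTZ}. Massive branes in the twisted geometry were studied at zero density in ref.~\cite{VS}. To our knowledge, eq.~\eqref{eq:old} has remained the only result for the AC conductivity of massive flavor at finite density in that geometry.

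Our goal is to compute this conductivity from the boundary correlator, in a controlled way, at all frequencies. The first step is to correct the background. We show that the Neveu-Schwarz (NS) two-form forces a charged massive D7-brane to wind in an angle $\chi$ that was held constant in ref.~\cite{AHOW}. Once $\chi$ is allowed to vary, a field redefinition maps the problem to one in AdS. That such a map should exist is suggested by the T-duality covariance of D-brane actions \cite{Myers} and by earlier studies of branes under TsT transformations \cite{IN,Imeroni}. We derive it directly.

Our main result is that at zero temperature, for all $\omega>0$,
\beq
\label{eq:main}
\sigma(\omega)=\frac{i\sqrt{2|\mu|}\,J^+}{\mu_B\,\omega}
+\frac{\sqrt\lambda\,J^+}{2\pi m^2}\;\cF(\varpi)\,e^{\cR},
\qquad |\cR|\le C\,\epsilon ,
\eeq
where
\beq
\label{eq:F}
\cF(\varpi)=\frac{i}{\varpi}\,\frac{W_{1-i\varpi,\,\nu}(-2i\varpi)}{W_{-i\varpi,\,\nu}(-2i\varpi)},
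\qquad \nu=\sqrt{\tfrac14-\varpi^2},
\eeq
\beq
\varpi=\frac{\lambda^{3/2}J^+\omega}{4\pi N_fN_c\,m^4},
\qquad
\epsilon=\frac{\lambda\sqrt{2|\mu|}\,J^+}{N_fN_c\,m^3}.
\eeq
Here $W$ is the Whittaker function, $\lambda$ is from now on the 't~Hooft coupling, $\mu_B$ is the baryon chemical potential, and $C$ is a pure number. The error is small for heavy flavors and vanishes as $\mu\to0$, which is the $z=2$ scaling limit. For every mass, with no condition on $\epsilon$, we also find
\beq
\label{eq:mainUV}
\sigma(\omega)\simeq e^{i\pi/4}\,\frac{\Gamma(3/4)}{\Gamma(5/4)}\,
\sqrt{\frac{N_fN_c\,J^+}{4\pi\sqrt\lambda\;\omega}}\qquad(\omega\to\infty).
\eeq
The qualitative picture of ref.~\cite{AHOW}, with $z=1$ in the infrared (IR) and $z=2$ in the ultraviolet (UV), thus survives. However, the UV law in eq.~\eqref{eq:old} is replaced by a plateau followed by a square-root tail, and the crossover does not occur at $\omega\sim|\mu|$. Along the way we answer two questions raised in ref.~\cite{AHOW}, about the equilibrium phase structure and about the Hall conductivity.

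In section~\ref{sec:flavor} we derive the D7-brane action and the equilibrium embeddings. Section~\ref{sec:dc} treats the DC conductivity and section~\ref{sec:ac} the AC conductivity. Section~\ref{sec:disc} discusses the scope of the results.

\section{Flavor Branes in Schr\"odinger Spacetime}
\label{sec:flavor}

We first write the background in a form adapted to the twist. We then reduce the D7-brane action to five dimensions and find its equilibrium solutions.

\subsection{Review: The Twisted Background}

We set the AdS radius to one. Before the twist the metric is
\beq
g^0=\frac{1}{r^2}\left(\frac{dr^2}{f}-f\,dt^2+dy^2+d\vec x^{\,2}\right)
+d\theta^2+\sin^2\theta\,d\chi^2+\cos^2\theta\left(\sigma_1^2+\sigma_2^2+\sigma_3^2\right),
\eeq
where $f=1-r^4/r_H^4$, $\vec x=(x^1,x^2)$, and the $\sigma_i$ are left-invariant forms on the unit $S^3$. Our $\theta$ and $\chi$ are those of ref.~\cite{AHOW}, while our $\sigma_3$ is their $\sigma_3+d\chi$. The light-cone coordinates are $x^+=\beta(t+y)$ and $x^-=(y-t)/2\beta$.

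The NMT uses two Killing vectors. One is $k=\partial_-=\beta(\partial_y-\partial_t)$. The other is the Hopf vector $\xi=\partial_\chi+\partial_3$, where $\partial_3$ denotes the vector dual to $\sigma_3$. Lowering their indices with $g^0$ gives
\beq
k_\flat=\frac{\beta}{r^2}\left(dy+f\,dt\right),\qquad \eta=\sin^2\theta\,d\chi+\cos^2\theta\,\sigma_3 .
\eeq
With $K=1+|k|^2=1+\beta^2r^2/r_H^4$, the twisted solution \cite{HRR,MMT,ABM} is
\beq
\label{eq:bg}
g=g^0-\frac{k_\flat^2+|k|^2\,\eta^2}{K},\qquad B=\frac{k_\flat\wedge\eta}{K},\qquad e^{-2\Phi}=K .
\eeq
The only Ramond-Ramond field is the five-form $F_5$, which is unchanged. The temperature and chemical potential are
\beq
T=\frac{1}{\pi\beta r_H},\qquad \mu=-\frac{1}{2\beta^2}.
\eeq

The D7-branes fill the five non-compact directions and wrap the $S^3$. We absorb $2\pi\alpha'=2\pi/\sqrt\lambda$ into the gauge field, and define $\N=2\pi^2N_fT_{D7}=\lambda N_fN_c/(2\pi)^4$. Writing the action density as $-\int dr\,L$, the expectation values of the currents are $J^\mu=\partial L/\partial A_\mu'$. The mass is $m=\lim_{r\to0}\theta/r$. To return to the field theory units of the introduction, divide $m$ and $A_\mu$ by $2\pi\alpha'$, multiply currents by $2\pi\alpha'$, and multiply conductivities by $(2\pi\alpha')^2$. All densities are per unit length in $x^-$.

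\subsection{Untwisting the D7-brane Action}

The action is a Dirac-Born-Infeld (DBI) term, with integrand $e^{-\Phi}\sqrt{-\det(P[g+B]+F)}$, plus a Wess-Zumino (WZ) term. The background preserves an $SU(2)\times U(1)$ that acts transitively on the $S^3$. We may therefore restrict to invariant fields. These are $\theta$, $\chi$, a five-dimensional gauge field, and an internal component $\phi\,\sigma_3$ of the gauge field, all depending only on the five non-compact coordinates. We take the scalars $\theta$, $\chi$ and $\phi$ to be independent of $x^-$.

By the Schur complement formula and eq.~\eqref{eq:bg},
\beq
\label{eq:border}
e^{-2\Phi}\det\left(P[g+B]+F\right)=
\det\begin{pmatrix}
P[g^0]_{ab}+F_{ab} & P[k_\flat]_a & P[\eta]_a\\
P[k_\flat]_b & |k|^2 & 1\\
P[\eta]_b & -1 & 1
\end{pmatrix}.
\eeq
The symmetric part of this $10\times10$ matrix is the Gram matrix, in the metric $g^0$, of the eight tangent vectors of the brane together with $k$ and $\xi$. We subtract the row and column of the tangent vector $\partial_-$ from those of $k$, and the row and column of $\partial_3$ from those of $\xi$. This replaces $k$ by zero and $\xi$ by $\partial_\chi$, and the matrix becomes
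\beq
\begin{pmatrix}
P[g^0]_{ab}+F_{ab} & F_{-a} & \sin^2\theta\,\partial_a\chi-\partial_a\phi\\
-F_{-b} & 0 & 1\\
\sin^2\theta\,\partial_b\chi+\partial_b\phi & -1 & \sin^2\theta
\end{pmatrix}.
\eeq
The lower $2\times2$ block has unit determinant. Eliminating it adds
\beq
\sin^2\theta\left(F_{-a}F_{-b}+F_{-a}\partial_b\chi+\partial_a\chi F_{-b}\right)+F_{-a}\partial_b\phi-\partial_a\phi\,F_{-b}
\eeq
to the upper block. The twisted DBI action is thus the untwisted one with the replacements
\beq
\label{eq:repl}
d\chi\to D\chi\equiv d\chi+\iota_kF,\qquad F\to F+\iota_kF\wedge d\phi .
\eeq

For the WZ term, note that $B\wedge F_5=0$, because $k_\flat$ has vanishing wedge product with the AdS volume form and $\eta$ with that of the $S^5$. The nine-form that defines the WZ term is then $\frac12F_5\wedge(B+F)^2=\frac12F_5\wedge F^2$, as before the twist. It reduces to a term quadratic in $\phi$, involving no other field, plus a multiple of $\cos^4\theta\,d\chi\wedge F\wedge F$. The latter is invariant under eq.~\eqref{eq:repl}. Indeed, its change is a combination of $\iota_k(F^3)$ and $\iota_k(d\chi\wedge d\phi\wedge F^2)$, and six-forms vanish in five dimensions.

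If the gauge field is also independent of $x^-$, then $\iota_kF=-dA_-$. In that case eq.~\eqref{eq:repl} is an invertible field redefinition: the twisted action equals the AdS action of a brane with gauge field $A+\phi\,dA_-$ and angle
\beq
\label{eq:psi}
\psi=\chi-A_- .
\eeq
In AdS we may consistently set $\phi=0$, by $SO(4)$ symmetry, so we may do so here. The DBI Lagrangian is then
\beq
\label{eq:L5}
L=\N\cos^3\theta\,\sqrt{-\det\left(g^0_{ab}+\partial_a\theta\,\partial_b\theta+\sin^2\theta\,D_a\chi D_b\chi+F_{ab}\right)},
\eeq
with five-dimensional indices. In particular, every $SO(4)$-invariant, $x^-$-independent solution in AdS-Schwarzschild gives a solution in the twisted background, with $\chi=\psi+A_-$. Eq.~\eqref{eq:L5} itself remains valid when the gauge field depends on $x^-$.

\subsection{Equilibrium Embeddings}
\label{sec:eq}

Let $\theta$, $\chi$, $A_t$ and $A_y$ depend only on $r$, and write $g_{rr}=1/(r^2f)+\theta'^2$. Eq.~\eqref{eq:L5} becomes
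\beq
\label{eq:Leq}
L=\N\cos^3\theta\,\frac{\sqrt f}{r^4}\sqrt{g_{rr}+\sin^2\theta\,(\chi'-A_-')^2-\frac{r^2}{f}A_t'^2+r^2A_y'^2}\;,
\eeq
where $A_-=\beta(A_y-A_t)$. At $\chi'=0$ this is the Lagrangian of section 4.1 of ref.~\cite{AHOW}, whose $\N/8$ is our $\N$. However, eq.~\eqref{eq:Leq} contains a term linear in $\chi'$, so $\chi'=0$ is not a consistent choice in general.

The constants of motion are $J^t$, $J^y$ and $J^\psi=\partial L/\partial\chi'$. In terms of them,
\beq
L=\frac{\N^2f\cos^6\theta}{r^8}\,\sqrt{g_{rr}}\left[\frac{\N^2f\cos^6\theta}{r^8}+\frac{f(J^t)^2-(J^y)^2}{r^2}-\frac{(J^\psi)^2}{\sin^2\theta}\right]^{-1/2}.
\eeq
A charged brane reaches the horizon \cite{KMMMT}, where $f=0$. Reality of $L$ there requires $J^y=J^\psi=0$, that is, $A_y'=\psi'=0$. We take $J^+=\beta J^t>0$, and define $n=J^+/\N$ and $Q=n/\beta$. The solution is
\beq
\label{eq:wind}
A_t'=-\frac{Q\,r^2\sqrt{f g_{rr}}}{\sqrt{\cos^6\theta+Q^2r^6}},\qquad \chi(r)=\text{const}-\beta A_t(r).
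\eeq
With $A_t(r_H)=0$ and $A_t(0)=\mu_B$, the brane turns through an angle $\beta\mu_B$ between the boundary and the horizon. An embedding at constant $\chi$ is a solution only if the density or $\sin\theta$ vanishes. Physically, the charge is carried by strings dissolved in the brane, and the $(r,t,\chi)$ component of $dB$ pushes a radial string along $\chi$.

On eq.~\eqref{eq:wind}, the equation for $\theta(r)$ and the on-shell action are those of the relativistic system at temperature $\beta T$ and density $J^+/\beta$. Within this class of embeddings, the phase transitions are therefore exactly the relativistic ones \cite{KMMMT}.

\section{DC Conductivity}
\label{sec:dc}

We now apply constant external fields and use the method of refs.~\cite{KO,OB}. We take
\beq
F_{1+}=E,\qquad F_{1-}=-2\beta^2wE,\qquad F_{12}=\cB,\qquad 0\le w\le1 .
\eeq
The choice $w=0$ is a purely non-relativistic electric field. Ref.~\cite{AHOW} has $w=1$ and $\cB=0$.

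\subsection{The Reality Condition}

It is convenient to treat $\psi$ as an extra component of the gauge field. Let $I$ run over $(t,y,2,\psi)$, and let a dot denote contraction with $\gamma^{IJ}=\mathrm{diag}(-r^2/f,\,r^2,\,r^2,\,\sin^2\theta)$ or its inverse. For $\theta\equiv0$ we drop $\psi$. Our ansatz is $\theta(r)$, $A_1(r)$, and
\beq
(A_t,A_y,A_2,\psi)=e_I\,x^1+h_I(r),\qquad
e_I=\left(\beta(1+w)E,\ \beta(1-w)E,\ \cB,\ 2\beta^2wE\right).
\eeq
The last entry of $e_I$ ensures that $\chi=\psi+A_-$ is independent of $x^1$.\footnote{In the AdS description, $F_{1-}$ thus gives the mass a phase linear in $x^1$, as in the Weyl semimetal of ref.~\cite{FORR}.} Every term of $F$, $d\psi$ and $d\theta$ contains $dr$ or $dx^1$. The variation of the WZ term involves wedge products of three of these forms, so it vanishes. Eq.~\eqref{eq:L5} gives $L=V\sqrt\Delta$, where
\beq
V=\N\cos^3\theta\,\frac{\sqrt f}{r^3},\qquad
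\Delta=X\left(g_{rr}+h'\cdot h'\right)-(e\cdot h')^2+A_1'^2,\qquad
X=\frac1{r^2}+e\cdot e .
\eeq
The constants of motion are $J^1=VA_1'/\sqrt\Delta$ and $J^I=V\left(Xh'^I-e^I\,e\cdot h'\right)/\sqrt\Delta$. The second relation inverts to $h'^I=\sqrt\Delta\,(J^I+r^2e^I\,e\cdot J)/(VX)$. Substituting back, we find
\beq
\Delta=\frac{V^2X^2g_{rr}}{U},\qquad U=X\left[V^2-(J^1)^2\right]-J\cdot J-r^2(e\cdot J)^2 .
\eeq
The action is real only if $U\ge0$.

The function $X$ is positive near the boundary and negative near the horizon. It therefore vanishes at some $r_*$, and as usual we take this zero to be simple. At $r_*$ the vector $e$ is timelike, with $e\cdot e=-1/r_*^2$, and $-U$ is the squared norm of the part of $J$ orthogonal to $e$. That part is spacelike, so $U\ge0$ forces
\beq
\label{eq:par}
J^I=\Lambda\,e^I(r_*)
\eeq
for some constant $\Lambda$. Then $U$ has a minimum at $r_*$, so $U'(r_*)=0$. Eq.~\eqref{eq:par} gives $(J\cdot J)'=-\Lambda^2(e\cdot e)'$ and $e\cdot J=-\Lambda/r_*^2$ at that point. Hence $U'(r_*)=X'\left[V^2-(J^1)^2+\Lambda^2\right]$, and
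\beq
\label{eq:J1}
(J^1)^2=V(r_*)^2+\Lambda^2 .
\eeq

\subsection{Ohmic and Hall Conductivities}

Let a star denote evaluation at $r_*$. The condition $X=0$ reads
\beq
\frac{1}{r_*^4}+\cB^2=\beta^2E^2\left[\frac{(1+w)^2}{f_*}-(1-w)^2-\frac{4\beta^2w^2\sin^2\theta_*}{r_*^2}\right].
\eeq
The density $J^+=\beta(J^t+J^y)$ fixes $\Lambda=-\sigma_dE$, where
\beq
\sigma_d=\frac{J^+f_*}{\beta^2E^2r_*^2\left[1+w-(1-w)f_*\right]} .
\eeq
We choose the sign of $J^1$ so that the field does positive work. Writing $J^i=\sigma_{i1}E$, eqs.~\eqref{eq:par} and \eqref{eq:J1} give
\beq
\label{eq:dc}
\sigma_{11}=\sqrt{\frac{\N^2f_*\cos^6\theta_*}{E^2r_*^6}+\sigma_d^2}\,,\qquad
\sigma_{21}=-r_*^2\,\cB\,\sigma_d,\qquad
J^\psi=-2\beta^2wE^2\sigma_d\sin^2\theta_* .
\eeq

For $w=1$ and $\cB=0$, $\sigma_{11}$ is the same function of $\theta_*$ as in ref.~\cite{AHOW}. Their DC formula is thus correct, provided that $\theta_*$ is obtained from the system in which $\chi$ varies. We also reproduce their relation between $J^-$ and $J^+$, since $J^-=(J^y-J^t)/2\beta-J^\psi$ equals $-J^+(1/2\beta^2-f_*\sin^2\theta_*/r_*^2)$. For $w=0$ the angle $\psi$ is constant, and the problem is identical to the light-cone AdS problem of ref.~\cite{KKP}. The conductivities of that model therefore hold in the twisted theory at every mass.

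At weak electric field, $r_*\to r_H$ and
\beq
\label{eq:dclin}
\frac{\sigma_{11}}{1+w}=\frac{\sqrt{\N^2\beta^2r_H^{-2}\left(1+r_H^4\cB^2\right)\cos^6\theta(r_H)+r_H^4(J^+)^2}}{1+r_H^4\cB^2},\qquad
\frac{\sigma_{21}}{1+w}=-\frac{r_H^4\,\cB J^+}{1+r_H^4\cB^2}.
\eeq
When the density term dominates, $|\sigma_{21}/\sigma_{11}|=2|\mu\cB|/(\pi T)^2$. This ratio scales as $T^{-2/z}$, with $z=1$ at fixed $\mu$ and $z=2$ at fixed $\mu/T$.

\section{AC Conductivity}
\label{sec:ac}

We return to the equilibrium state of section~\ref{sec:eq} and add a small perturbation
\beq
A_1=a(r)\,e^{-i\omega x^++ipx^-}=a(r)\,e^{-i\Omega t+iqy},\qquad
\Omega=\beta\omega+\frac{p}{2\beta},\quad q=-\beta\omega+\frac{p}{2\beta}.
\eeq
By rotational symmetry in the $\vec x$ plane, $A_1$ can mix only with $A_2$, through the WZ term. That mixing is a total derivative, because $\cos^4\theta\,d\chi$ is closed on the background.

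The background has $D\chi=0$, and the perturbation gives $D_1\chi=\partial_-A_1$. The quadratic part of eq.~\eqref{eq:L5} is then
\beq
L_2=\frac{\N\sqrt{fg_{rr}}}{2r^2S}\left[S^2\left(\frac{A_1'^2}{g_{rr}}-\frac{r^2}{f}(\partial_tA_1)^2\right)+\cos^6\theta\left(r^2(\partial_yA_1)^2+\sin^2\theta\,(\partial_-A_1)^2\right)\right],
\eeq
where $S=\sqrt{\cos^6\theta+Q^2r^6}$. We introduce the radial coordinate
\beq
\label{eq:u}
u=\int_0^r dr\,\frac{r^2}{S}\sqrt{\frac{g_{rr}}{f}}\,,
\eeq
which behaves as $r^2/2$ near the boundary. The equation of motion is
\beq
\label{eq:eomp}
\partial_u^2a+\left[\Omega^2Q^2r^4+\frac{\cos^6\theta}{r^2}\left(\Omega^2-fq^2-fp^2\,\frac{\sin^2\theta}{r^2}\right)\right]a=0 .
\eeq

The twist enters only through the last term, which is proportional to $\cos^6\theta$.\footnote{At $T=J^+=0$ we have $\sin\theta=mr$, so the twist replaces $\Omega^2-q^2=2\omega p$ by $2\omega p-m^2p^2$. The vector mesons of ref.~\cite{KMMW}, with $M_j^2=4m^2(j+1)(j+2)$, then have energies $\omega=M_j^2/2p+m^2p/2$ in this channel.} This already shows what happens to eq.~\eqref{eq:old}. A heavy brane at $T=0$ forms a thin spike on which $\cos\theta\to0$ and $\theta'\to0$. There eq.~\eqref{eq:eomp} becomes $a''+2a'/r+\Omega^2a=0$, for any $p$ and for $r\ll\beta$ as well as $r\gg\beta$. The Lifshitz equation found for $r\ll\beta$ in ref.~\cite{AHOW} comes from the term $\sin^2\theta\,A_-'^2$ in eq.~\eqref{eq:Leq}, which $\chi'$ cancels on a solution.

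A non-relativistic electric field carries no particle number, so from now on $p=0$, and we take $\omega>0$. Then
\beq
\label{eq:eom}
\partial_u^2a+\omega^2\cM\,a=0,\qquad \cM=n^2r^4+\frac{\beta^2r^2\cos^6\theta}{r_H^4}.
\eeq
This equation is regular at $u=0$, so the current needs no counterterm. With $J^1=\N\partial_ua$ and $F_{1+}=i\omega a$, the conductivity is
\beq
\label{eq:sigma}
\sigma(\omega)=\frac{\N}{i\omega}\,\frac{\partial_ua}{a}\bigg|_{u=0},
\eeq
evaluated on the solution that is in-going at the horizon.

\subsection{D7-brane Embeddings at Zero Temperature}
\label{sec:T0}

By section~\ref{sec:eq}, the $T=0$ embedding is the exact relativistic one of ref.~\cite{KOexact}, supplemented by eq.~\eqref{eq:wind}. It is simple in the coordinate $u$. Let $\rho=\cos\theta/r$ and $R=\sin\theta/r$. Then
\beq
L\,dr=\N\rho^3\sqrt{d\rho^2+dR^2-dA_t^2}\,,\qquad (\rho^6+Q^2)\,du^2=d\rho^2+dR^2 .
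\eeq
Since $dA_t=-Q\,du$, the square root equals $\rho^3du$, and the conserved momentum of $R$ is $\N\partial_uR$. The brane reaches $\rho=R=0$ at a finite value $u_0$, so
\beq
\label{eq:emb}
R=m\left(1-\frac{u}{u_0}\right),\qquad A_t=\mu_B\left(1-\frac{u}{u_0}\right),\qquad
\partial_u\rho=-\sqrt{\rho^6+\frac{\mu_B^2-m^2}{u_0^2}} .
\eeq
Integrating the last equation from $\rho=\infty$ to $\rho=0$, and using $Q=\mu_B/u_0$, gives
\beq
\label{eq:eos}
u_0=\frac{c^3}{\mu_B^2-m^2},\qquad Q=\frac{\mu_B(\mu_B^2-m^2)}{c^3},\qquad c=\int_0^\infty\frac{dx}{\sqrt{1+x^6}} .
\eeq

We can remove the pole of $\sigma$ exactly by a fractional linear change of coordinate. Define
\beq
\zeta=\frac{u}{1-u/u_0},\qquad b=\frac{a}{1-u/u_0},\qquad P=\frac{\rho}{1-u/u_0},
\eeq
so that $0\le\zeta<\infty$ and $\partial_\zeta^2b=(1-u/u_0)^3\,\partial_u^2a$. Using $r^{-2}=\rho^2+R^2$, eqs.~\eqref{eq:eom} and \eqref{eq:sigma} become
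\beq
\label{eq:b}
\partial_\zeta^2b+\omega^2\kappa^2\,b=0,\qquad \kappa=\frac{n}{m^2+P^2},
\eeq
\beq
\label{eq:split}
\sigma(\omega)=\frac{iJ^+}{\beta\mu_B\,\omega}+\N\,Y(0),\qquad Y=\frac{\partial_\zeta b}{i\omega b}.
\eeq

We will need three properties of $P$. Writing $P^2=1/(2\zeta)+\delta(\zeta)$, they are
\beq
\label{eq:delta}
P^2=\mu_B^2-m^2+O(\zeta^{-6}),\qquad \delta\ge0,\qquad \int_0^\infty d\zeta\,|\partial_\zeta\delta|=C_1\left(\mu_B^2-m^2\right),
\eeq
where $C_1$ is a finite pure number. The first follows by expanding eq.~\eqref{eq:emb} about $u_0$.

For the second, $\partial_u^2\rho=3\rho^5$ implies $\partial_\zeta^2P=3P^5(1-u/u_0)^8$, which lies between $0$ and $3P^5$. Since $P$ is convex and has a finite limit, $\partial_\zeta P$ is negative and tends to zero. Multiplying the upper bound by $-2\partial_\zeta P$ and integrating from $\zeta$ to infinity gives $(\partial_\zeta P)^2\le P^6$. Thus $\partial_\zeta P^{-2}\le2$. Because $P^{-2}$ vanishes at $\zeta=0$, we get $P^{-2}\le2\zeta$.

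For the third, eqs.~\eqref{eq:emb} and \eqref{eq:eos} show that $u_0\delta$ is a function of $u/u_0$ with no free parameters. It is analytic at $u=u_0$, where $\rho$ has a simple zero. It is also analytic at $u=0$, because $\rho^{-2}=2u+O(u^4)$ is analytic there and the pole of $P^2$ has been subtracted. Its total variation is therefore a finite number.

\subsection{Estimates for the In-going Wave}

Consider eq.~\eqref{eq:b} for a general positive profile $\kappa$. This also covers $T>0$, where we take $\zeta=u$, $b=a$, $\kappa^2=\cM$ and $\sigma=\N Y(0)$. The function $Y$ obeys a flow equation of the kind used in ref.~\cite{IL},
\beq
\label{eq:ricc}
\partial_\zeta Y=i\omega\left(\kappa^2-Y^2\right).
\eeq
In terms of $\tau=\int_0^\zeta\kappa\,d\zeta$, $v=Y/\kappa$ and $\ell=\partial_\tau\log\kappa$, it reads
\beq
\label{eq:v}
\partial_\tau v=i\omega\left(1-v^2\right)-\ell\,v .
\eeq
The in-going condition is $v\to1$ as $\tau\to\infty$.

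We use a standard device from spectral theory (see for example ref.~\cite{FHS}). Give the half-plane $\Re v>0$ the hyperbolic metric $|dv|/\Re v$. The two terms in eq.~\eqref{eq:v} generate a rotation about $v=1$ and a dilation, and both are isometries. Two solutions therefore stay a fixed distance apart. More generally, for any curve $\tilde v(\tau)$,
\beq
\label{eq:basic}
\left|\partial_\tau\dist(v,\tilde v)\right|\le\frac{\left|\partial_\tau\tilde v-i\omega(1-\tilde v^2)+\ell\,\tilde v\right|}{\Re\tilde v}.
\eeq
A bound on the distance is a bound on the relative error, since $|\log(v/\tilde v)|\le\dist(v,\tilde v)$.

Taking $\tilde v=1$ gives
\beq
\label{eq:E1}
\left|\partial_\tau\dist(v,1)\right|\le|\ell| .
\eeq
Next suppose that $\ell(\infty)=0$ and that $I(\tau)\equiv\int_\tau^\infty|\partial_\tau\ell|\,d\tau\le\omega$. On $[\tau,\infty)$ take $\tilde v=e^{i\alpha}$ with $\sin\alpha=\ell/2\omega$, for which the right-hand side of eq.~\eqref{eq:v} vanishes. Since $\cos^2\alpha\ge3/4$, the speed of this curve is $|\partial_\tau\alpha|/\cos\alpha\le2|\partial_\tau\ell|/3\omega$. Both $\dist(v,\tilde v)$ and $\dist(\tilde v,1)$ are at most its length, so
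\beq
\label{eq:E2}
\dist\left(v(\tau),1\right)\le\frac{4I(\tau)}{3\omega}\qquad\text{whenever } I(\tau)\le\omega .
\eeq

\subsection{AC Conductivity in the IR}

At $T=0$, eqs.~\eqref{eq:delta} and \eqref{eq:E1} give $Y-\kappa=O(\zeta^{-6})$ at large $\zeta$, uniformly in $\omega$. Integrating eq.~\eqref{eq:ricc} then gives $Y(0)=\kappa(\infty)+O(\omega)$. Since $\kappa(\infty)=n/\mu_B^2$,
\beq
\label{eq:IR}
\sigma(\omega)=\frac{iJ^+}{\beta\mu_B\,\omega}+\frac{J^+}{\mu_B^2}+O(\omega).
\eeq
This confirms the IR scaling in eq.~\eqref{eq:old} and fixes its coefficient for every mass. The residue is the relativistic Drude weight $J^t/\mu_B$.

At $T>0$, $\kappa$ approaches its horizon value exponentially in $u$. The same argument gives $\sigma(0)=\N\sqrt{\cM(r_H)}$, which agrees with eq.~\eqref{eq:dclin} at $w=\cB=0$.

\subsection{AC Conductivity in the UV}
\label{sec:UV}

Near the boundary $\kappa^2=\mathsf{A}^2\zeta^j(1+O(\zeta))$. At $T=0$ we have $j=2$ and $\mathsf{A}=2n$. At $T>0$ we have $j=1$ and $\mathsf{A}^2=2\beta^2/r_H^4$.

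For the pure power $\kappa^2=\mathsf{A}^2\zeta^j$, the in-going solution is $b=\sqrt\zeta\,H_s^{(1)}(2s\omega\mathsf{A}\zeta^{1/2s})$, with $s=1/(j+2)$. Using $H^{(1)}_s\propto J_{-s}-e^{-i\pi s}J_s$, we find
\beq
\label{eq:power}
Y(0)=e^{i\pi(\frac12-s)}\,\frac{\Gamma(1-s)}{\Gamma(1+s)}\,(s\mathsf{A})^{2s}\,\omega^{2s-1}.
\eeq

This is also the leading large-$\omega$ behavior for the true profile. For both profiles $\partial_\tau\ell$ is integrable at infinity and is $O(\tau^{-2})$ at small $\tau$, so $I(\tau)=O(1/\tau)$ there. Fix a large number $\Xi$. By eq.~\eqref{eq:E2}, for large $\omega$ both solutions lie within a distance $O(1/\Xi)$ of $v=1$ at $\tau=\Xi/\omega$. In the variable $\omega^{2s}\zeta$, the remaining interval $0\le\tau\le\Xi/\omega$ has bounded length, and on it eq.~\eqref{eq:b} converges uniformly to the pure-power equation. The flow preserves distances, so as $\omega\to\infty$ the two values of $Y(0)$ end up at most $O(1/\Xi)$ apart. Since $\Xi$ is arbitrary, their ratio tends to one.

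At $T=0$ the pole in eq.~\eqref{eq:split} is subleading, and we obtain
\beq
\label{eq:UV}
\sigma(\omega)\simeq e^{i\pi/4}\,\frac{\Gamma(3/4)}{\Gamma(5/4)}\sqrt{\frac{\N J^+}{2\omega}}\,.
\eeq
This is eq.~\eqref{eq:mainUV}. It is independent of both $m$ and $\mu$. The conductivity is dimensionless, and the only variable left is $J^+/\omega$, which is dimensionless in two spatial dimensions precisely when $z=2$.

At $T>0$ we obtain instead
\beq
\sigma(\omega)\simeq e^{i\pi/6}\,\frac{\Gamma(2/3)}{\Gamma(4/3)}\,\N\beta^2\left(\frac{2\pi^4T^4}{9\,\omega}\right)^{1/3},
\eeq
for any mass and density. The exponent and phase are the known ones \cite{KP,CKMSY}, which provides a check. The two tails have equal magnitude at $\omega\propto n^3\mu^6/T^8$, a frequency that recedes to infinity as $T\to0$.

\subsection{From the IR to the UV}

We now set $T=0$ and $m>0$, and derive eq.~\eqref{eq:main}. Dropping $\delta$ from eq.~\eqref{eq:b} gives the profile
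\beq
\kappa_0=\frac{n}{m^2+1/(2\zeta)} .
\eeq
With $x=1+2m^2\zeta$, the corresponding wave equation is
\beq
\partial_x^2b+\varpi^2\left(1-\frac1x\right)^2b=0,\qquad \varpi=\frac{n\,\omega}{2m^4}.
\eeq
This is Whittaker's equation in the variable $Z=-2i\varpi x$. The in-going solution is $b=W_{-i\varpi,\nu}(Z)$ with $\nu^2=\frac14-\varpi^2$, which behaves as $e^{i\varpi x}x^{-i\varpi}$ at large $x$. We use the recurrence $Z\partial_ZW_{l,\nu}=(Z/2-l)W_{l,\nu}-W_{l+1,\nu}$ \cite{DLMF}, whose first term vanishes at $x=1$. The result is
\beq
Y_0(0)=\frac{n}{m^2}\,\cF(\varpi),
\eeq
with $\cF$ as in eq.~\eqref{eq:F}. It remains to bound the effect of $\delta$ uniformly in $\omega$. We do so in two steps.

\paragraph{The phase of $v_0$.} For any profile, $\ell=-\partial_\zeta(1/\kappa)$. Thus $\ell_0=1/(2n\zeta^2)$, which is decreasing. Since $\kappa_0\le2n\zeta$, we have $\tau\le n\zeta^2$, and hence $I_0=\ell_0\le1/(2\tau)$. Let $\tau_1=1/(2\omega)$. Eqs.~\eqref{eq:E2} and \eqref{eq:E1} give
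\beq
\dist(v_0,1)\le\frac43\quad(\tau\ge\tau_1),\qquad\quad
\dist(v_0,1)\le\frac43+\frac12\log\frac{\tau_1}{\tau}\quad(\tau\le\tau_1).
\eeq
Let $H$ be the distance from $v_0$ to the real axis, so that $\cosh H=|v_0|/\Re v_0$. For $\tau\ge\tau_1$ we have $H\le4/3$. Dilations preserve $H$, so only the rotation in eq.~\eqref{eq:v} can change it. For $\tau\le\tau_1$, therefore,
\beq
|\partial_\tau H|\le\frac{\omega\,|1-v_0^2|}{\Re v_0}=2\omega\sinh\dist(v_0,1)\le\omega\,e^{4/3}\sqrt{\frac{\tau_1}{\tau}} .
\eeq
The integral of the right-hand side from $0$ to $\tau_1$ is $e^{4/3}$. For all $\tau$ and $\omega$ we conclude that
\beq
\label{eq:phase}
\frac{|v_0|}{\Re v_0}\le C_0\equiv\cosh\left(\tfrac43+e^{4/3}\right).
\eeq

\paragraph{Comparison of the two profiles.} We compare $v$ with $v_0$ at equal values of $\tau$. Both tend to one at infinity. As $\tau\to0$ we have $\kappa/\kappa_0\to1$, since both profiles behave as $2\sqrt{n\tau}$. Eq.~\eqref{eq:basic} with $\tilde v=v_0$, together with eq.~\eqref{eq:phase}, then gives
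\beq
\label{eq:comp}
\left|\log\frac{Y(0)}{Y_0(0)}\right|\le C_0\int_0^\infty d\tau\,|\ell_0-\ell| .
\eeq
Let $\zeta(\tau)$ and $\zeta_0(\tau)$ be the positions reached with the two profiles. Because $\delta\ge0$, we have $\kappa\le\kappa_0$ at equal $\zeta$, and so $\zeta(\tau)\ge\zeta_0(\tau)$. It follows that
\beq
\ell_0-\ell=\frac{1}{2n}\left(\frac{1}{\zeta_0^2}-\frac{1}{\zeta^2}\right)+\frac{\partial_\zeta\delta}{n}\ \ge\ -\frac{|\partial_\zeta\delta|}{n},
\eeq
and therefore $|\ell_0-\ell|\le\ell_0-\ell+2|\partial_\zeta\delta|/n$. The integral of $\ell_0-\ell$ is $\log[\kappa_0(\infty)/\kappa(\infty)]=\log(\mu_B^2/m^2)$. In the other term we use $d\tau\le n\,d\zeta/m^2$. With eqs.~\eqref{eq:delta} and \eqref{eq:eos}, and $\mu_B\ge m$, we find
\beq
\label{eq:tv}
\int_0^\infty d\tau\,|\ell_0-\ell|\le(1+2C_1)\,\frac{\mu_B^2-m^2}{m^2}\le(1+2C_1)\,c^3\,\frac{Q}{m^3}.
\eeq

Combining eqs.~\eqref{eq:split}, \eqref{eq:comp} and \eqref{eq:tv}, we obtain
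\beq
\label{eq:final}
\sigma(\omega)=\frac{iJ^+}{\beta\mu_B\,\omega}+\frac{J^+}{m^2}\,\cF\!\left(\frac{J^+\omega}{2\N m^4}\right)e^{\cR},
\qquad |\cR|\le C\,\frac{J^+}{\N\beta m^3},
\eeq
for all positive $\omega$, $m$, $J^+$ and $\beta$. Here $C=C_0(1+2C_1)c^3$, which we have not tried to optimize. In field theory units this is eq.~\eqref{eq:main}.

The limits of $\cF$ are
\beq
\cF(0)=1,\qquad \cF(\varpi)\simeq\frac{e^{i\pi/4}\,\Gamma(3/4)}{2\,\Gamma(5/4)\sqrt\varpi}\quad(\varpi\to\infty).
\eeq
The first follows from eqs.~\eqref{eq:ricc} and \eqref{eq:E1}, and the second from section~\ref{sec:UV}. Heavy flavors, with $Q\ll m^3$, therefore pass through three regimes:
\beq
\label{eq:regimes}
\sigma(\omega)\simeq
\begin{cases}
\ iJ^+/(\beta m\,\omega), & \omega\ll m/\beta,\\[3pt]
\ J^+/m^2, & m/\beta\ll\omega\ll\N m^4/J^+,\\[3pt]
\ e^{i\pi/4}\,\frac{\Gamma(3/4)}{\Gamma(5/4)}\sqrt{\N J^+/2\omega}\,, & \omega\gg\N m^4/J^+ .
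\end{cases}
\eeq
The plateau can be checked independently. In field theory units, a quark at rest has acceleration $\beta E/m$ and radiates a power $\frac{\sqrt\lambda}{2\pi}(\beta E/m)^2$ \cite{Mikhailov}. Equating $J^t$ times this power to the work $\beta EJ^1$ gives $\sigma=\sqrt\lambda J^+/(2\pi m^2)$, in agreement with eq.~\eqref{eq:main}.

Finally, send $\mu\to0$ at fixed $\omega$, $m$ and $J^+$, so that all other scales lie in the non-relativistic regime. Both the pole and $\cR$ vanish, and $\sigma=(J^+/m^2)\,\cF(\varpi)$ exactly. This is the $z=2$ scaling function of the conductivity. At $m=0$ the only parameter in eq.~\eqref{eq:b} is $n\omega u_0^2\propto\omega\beta^{4/3}n^{-1/3}$, so the same limit makes eq.~\eqref{eq:UV} exact at every frequency.

\section{Discussion and Conclusion}
\label{sec:disc}

In the sector relevant for transport, the NMT changes the D7-brane action only through $d\chi\to d\chi+\iota_kF$. As a result, charged massive branes wind in $\chi$, their thermodynamics is relativistic, and their DC response is given by eq.~\eqref{eq:dc}. Their zero-temperature AC conductivity flows from a relativistic Drude pole to a $z=2$ regime. That regime differs from the one of a probe brane in Lifshitz spacetime. It is described by eq.~\eqref{eq:F}, and for heavy flavors it sets in at $\omega\sim m/\beta$.

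The map \eqref{eq:psi} also identifies the origin of the $z=2$ scaling. Eq.~\eqref{eq:eom} is the equation for a transverse wave with light-like momentum in the untwisted theory. The scaling therefore comes from light-cone kinematics, and in our calculations the irrelevant operator affects the current only when $p$ or $F_{1-}$ is nonzero. For the same reason, eq.~\eqref{eq:final} also gives the current correlator on the light cone in cold, dense, relativistic D3/D7 matter.

Our results hold for the classical probe action, with $N_c$ and $\lambda$ taken large before any other limit. We have ignored strings that wind $x^-$, which matter if that direction is compact \cite{MMT}, and we have not studied stability against perturbations in other channels. At finite temperature we have only the low- and high-frequency limits of $\sigma(\omega)$. For general masses, $\theta_*$ in eq.~\eqref{eq:dc} must still be found numerically.

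Two extensions seem natural. One is the AC Hall conductivity, for which eq.~\eqref{eq:L5} applies directly. The other is the spectrum of scalar fluctuations that carry particle number. These lie outside eq.~\eqref{eq:L5}, but eq.~\eqref{eq:border} holds for arbitrary worldvolume fields and could be used to decide whether the twist produces new instabilities.

\end{document}
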